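\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Mod}{\mathcal M}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ka}{\kappa}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title[Complex hyperbolic volume of arrangement complements]{Complex hyperbolic volume and intersection numbers for complements of arrangements of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koziarz and Nguyen expressed the volume of the Deligne--Mostow--Thurston metrics on $\Mod_{0,n}$ as the self-intersection of a log canonical class. We prove that such a formula holds for every complex hyperbolic metric on every quasi-projective manifold, with no assumption at infinity. When the metric has logarithmic singularities along an arrangement of hypersurfaces in a projective manifold, for instance cone singularities of arbitrary angles, we evaluate the intersection number in closed form. This gives the volumes of all the complex hyperbolic structures of Couwenberg, Heckman and Looijenga, in every dimension.
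\end{abstract}
\maketitle

\section{Introduction}
Let $U$ be a connected complex manifold of dimension $N\ge1$, and write $dd^c=\frac{i}{2\pi}\partial\bar\partial$. A \emph{complex hyperbolic metric} on $U$ is a K\"ahler form $\Omega$ locally isomorphic to the form $-dd^c\log(1-\|w\|^2)$ on the unit ball. It satisfies $\Ric(\Omega):=-dd^c\log\Omega^N=-(N+1)\Omega$, and it need not be complete. The best known incomplete examples are the metrics $\Omega_\mu$ of Deligne--Mostow \cite{DM} and Thurston \cite{Thu} on $\Mod_{0,n}$, where $N=n-3$, $0<\mu_s<1$ and $\sum\mu_s=2$. Their volume was computed by McMullen \cite{McM}. Koziarz and Nguyen \cite[Theorem 1.1]{KN} then showed that it equals $(K_{\overline\Mod_{0,n}}+D_\mu)^N/(N+1)^N$ for an explicit boundary divisor $D_\mu$. Their proof uses surgeries on flat spheres, and the intersection number has to be evaluated by a recursive algorithm.

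This theorem has since been carried in two directions. Nguyen \cite{Ng} and Sauvaget \cite{Sau} treated flat surfaces with larger cone angles or of higher genus, for which the natural metric is in general indefinite. Within complex hyperbolic geometry, the $\Omega_\mu$ belong to the larger family of metrics on complements of hyperplane arrangements built by Couwenberg, Heckman and Looijenga \cite{CHL}. The volume computations in dimension two go back to Barthel, Hirzebruch and H\"ofer \cite{BHH}, and Deraux \cite{Der} computed, case by case, the volumes of the ball quotients of \cite{CHL} in dimension three. We know of no general formula in higher dimension. The present paper follows the second direction.

We first show that the intersection formula requires neither a moduli interpretation nor any knowledge of the metric near the boundary.

\begin{Theorem}\label{th:KE}
Let $X$ be a projective manifold of dimension $N$, let $D=\sum D_i$ be a simple normal crossing divisor, and let $U=X\setminus D$. Let $\Omega$ be any complex hyperbolic metric on $U$ or, more generally, a K\"ahler metric with $\Ric(\Omega)=-(N+1)\Omega$ whose holomorphic sectional curvature is bounded above by a negative constant.

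Then there is an $\R$-divisor $\Delta=\sum\lambda_iD_i$, with $\lambda_i\le1$, such that the extension of $\Omega$ by zero satisfies $\Ric(\Omega)=-(N+1)\Omega+[\Delta]$ on $X$. The divisor $\Delta$ determines $\Omega$, the class $K_X+\Delta$ is nef and big, and
\[
\int_U\Omega^N=\frac{(K_X+\Delta)^N}{(N+1)^N}.
\]
Moreover, if $\Omega_1,\dots,\Omega_p$ are such metrics, with divisors $\Delta_1,\dots,\Delta_p$, and $\eta$ is a smooth closed $(N-p,N-p)$-form on $X$, then
\begin{equation}\label{eq:mixed}
\int_U\Omega_1\wedge\dots\wedge\Omega_p\wedge\eta=\frac{(K_X+\Delta_1)\cdots(K_X+\Delta_p)\cdot\{\eta\}}{(N+1)^p}.
\end{equation}
\end{Theorem}

The harder task is to find $\Delta$ and to evaluate the intersection number. To state the answer we need some terminology. An \emph{arrangement} in a projective manifold $M$ is a finite set $\A$ of smooth connected hypersurfaces such that, in a suitable chart centered at any point, the members of $\A$ through that point are linear hyperplanes. A \emph{flat} is a connected component $L$ of an intersection of one or more members of $\A$. We write $r_L$ for its codimension. The flat is \emph{irreducible} if the hyperplane arrangement which the hypersurfaces $H\supset L$ induce in a normal space of $L$ is not a product of two arrangements of smaller dimension. Let $\G$ be the set of irreducible flats; it contains $\A$. We define integers $e_L$ recursively by
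\begin{equation}\label{eq:eL}
\sum_{L'\in\G,\ L'\subset L}e_{L'}=H^{\dim L}\cdot L\qquad(L\in\G),
\end{equation}
where $H$ is any member of $\A$ containing $L$ (see Lemma~\ref{lem:normal}). Given real weights $(\ka_H)_{H\in\A}$, set
\[
\ka_L=\frac1{r_L}\sum_{H\supset L}\ka_H ,
\]
and write $a_+=\max(a,0)$.

We consider metrics on the complement of $\A$ which are \emph{logarithmic with weights $\ka_H$} (Definition~\ref{def:log}). This condition involves only the points lying on a single hypersurface. It holds when the metric has a cone singularity of any angle $2\pi(1-\ka_H)>0$ along each $H$. It also allows cusps, where $\ka_H=1$, and it holds for all the complex hyperbolic metrics of \cite{CHL}, where $\ka_H$ may exceed $1$. Here is the main result.

\begin{Theorem}\label{th:main}
Let $\A$ be an arrangement in a projective manifold $M$ of dimension $N$. Let $\Omega$ be a complex hyperbolic metric on $U=M\setminus\bigcup_{H\in\A}H$ which is logarithmic with weights $\ka_H\in\R$. Then
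\begin{equation}\label{eq:main}
\int_U\Omega^N=\frac{1}{(N+1)^N}\Bigl(K_M+\sum_{H\in\A}\ka_HH\Bigr)^N-\sum_{L\in\G}e_L\,(\ka_L-1)_+^N .
\end{equation}
On the wonderful model $X$ of $(M,\A)$, whose boundary divisors $E_L$ are indexed by $\G$, the divisor of Theorem~\ref{th:KE} is $\Delta=\sum\lambda_LE_L$ with
\begin{equation}\label{eq:lambda}
\lambda_L=1+r_L(\ka_L-1)-(N+1)(\ka_L-1)_+ .
\end{equation}
\end{Theorem}

Thus each irreducible flat contributes at most one power of one linear function of the weights, and no mixed terms occur. There is a similar formula for every power $\Omega^p$, see \eqref{eq:powers}. For hyperplanes in projective space the result is purely combinatorial.

\begin{Corollary}\label{cor:PN}
In Theorem~\ref{th:main}, assume that $\A$ consists of hyperplanes in $\PP^N$. Order $\G$ by inclusion, adjoin a least element $0$, and let $\mathbf m$ be the M\"obius function of the resulting poset. Put $\ka_0=\frac1{N+1}\sum_H\ka_H$. Then
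\[
\int_U\Omega^N=\sum_{L\in\G\cup\{0\}}\mathbf m(0,L)\,(\ka_L-1)_+^N .
\]
\end{Corollary}

For the braid arrangement, $X=\overline\Mod_{0,n}$ and \eqref{eq:lambda} gives the divisor $D_\mu$, so the theorem of Koziarz and Nguyen is a special case. For the reflection arrangements $G_{33}$, $G_{34}$, $E_6$, $E_7$, $E_8$, we obtain the orbifold Euler characteristics of the exceptional ball quotients of \cite{CHL} in dimensions $4$ to $7$.

\begin{Remark}
The weights need not be rational, the holonomy need not be discrete, and flats with $\ka_L=1$ are allowed. On the other hand, the local linearity of $\A$ cannot be dropped. Already for $N=2$, formula \eqref{eq:main} can fail for a cone metric along smooth curves that meet pairwise transversally (Section~\ref{sec:sharp}).
\end{Remark}

\subsection*{Outline}
\begin{enumerate}
\item Section~\ref{sec:back} recalls the wonderful model and describes the normal bundles of irreducible flats.
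\item In Section~\ref{sec:KE} we prove Theorem~\ref{th:KE}. The tools are classical. The Schwarz lemma bounds $\Omega$ by a Poincar\'e metric, and such a bound permits integration by parts, as for Mumford's good metrics \cite{Mum}. Related uses of negative curvature on quasi-projective manifolds appear in \cite{Gue,Deng}.
\item In Section~\ref{sec:local} we restrict the developing map to small discs, where it satisfies a Fuchsian equation. This replaces the surgeries of \cite{KN}. It gives \eqref{eq:lambda} and shows that the flats with $\ka_L>1$ never cross. The description of the metric by a logarithmic connection follows \cite{CHL}, where the residues and the monotonicity of $\ka_L$ are worked out for Dunkl connections; see also \cite{dBP} for flat metrics.
\item In Section~\ref{sec:sum} a residue computation gives one linear relation on each divisor $E_L$. For $N=2$ it is the relative proportionality of \cite{BHH}. These relations make the self-intersection telescope, as in a wall-crossing computation, and Theorem~\ref{th:main} follows.
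\item Section~\ref{sec:comp} treats $\Mod_{0,n}$ and the counterexample. The appendix contains the numerical results for lattices.
\end{enumerate}

\section{Background on arrangements of hypersurfaces}\label{sec:back}
Let $\A$ be an arrangement in $M$. For a flat $L$, let $L^\circ$ be the set of points of $L$ which lie only on the hypersurfaces containing $L$. From now on, sums over flats run over irreducible flats.

\subsection{Factors at a point}
A \emph{linear chart} at $x\in M$ is a coordinate ball $B\subset\C^N$ centered at $x$ which meets only the hypersurfaces through $x$, and in which each of them has a linear equation $h_H$. Decomposing this linear arrangement into irreducible ones, we get
\begin{equation}\label{eq:split}
\C^N=W_0\oplus W_1\oplus\dots\oplus W_k ,
\end{equation}
where each $h_H$ factors through the projection to exactly one $W_i$ with $i\ge1$, and the forms attached to $W_i$ span $W_i^*$ and define an irreducible arrangement. For $i\geq 1$, the subspace $\bigoplus_{j\ne i}W_j$ is the germ of an irreducible flat $L_i$. We call $L_1,\dots,L_k$ the \emph{factors at $x$}. Every irreducible flat through $x$ contains exactly one of them. If $L\in\G$ and $x\in L^\circ$, the only factor at $x$ is $L$.

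\subsection{The wonderful model}
Let $\pi:X\to M$ be obtained by blowing up the strict transforms of the irreducible flats in order of increasing dimension. By \cite{DCP,Li}, $X$ is a projective manifold and $X\setminus U=\sum_{L\in\G}E_L$ is a simple normal crossing divisor with $\pi(E_L)=L$. Moreover:
\begin{itemize}
\item[(W1)] the ideal of $L\in\G$ pulls back to $\Oc_X(-\sum_{L'\subset L}E_{L'})$;
\item[(W2)] the Jacobian of $\pi$ has divisor $\sum(r_L-1)E_L$;
\item[(W3)] if $E_L\cap E_{L'}\ne\emptyset$, then either one of $L,L'$ contains the other, or $L$ and $L'$ are the two factors at some point of $M$.
\end{itemize}
In particular, (W1) gives $\pi^*\sum\ka_HH=\sum r_L\ka_LE_L$.

\begin{Lemma}\label{lem:normal}
Let $L\in\G$. The line bundles $\Oc(H)|_L$, for $H\in\A$ containing $L$, are all isomorphic. The normal bundle of $L$ is the direct sum of $r_L$ copies of this line bundle.
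\end{Lemma}
\begin{proof}
The conormal bundles $\Oc(-H)|_L$ are line subbundles of $N_L^*$. By local linearity, the dimension of the span of any subfamily is constant along $L$. By irreducibility, any two of them belong to a minimal dependent subfamily $\mathcal C$. The kernel of $\bigoplus_{H\in\mathcal C}\Oc(-H)|_L\to N_L^*$ is a line bundle which projects isomorphically to every summand. Finally, $N_L^*$ is the direct sum of a maximal independent subfamily.
\end{proof}

\section{Singular K\"ahler--Einstein metrics}\label{sec:KE}
In this section $X$, $D$ and $\Omega$ are as in Theorem~\ref{th:KE}. We use \cite{Dem} for standard facts about currents and plurisubharmonic (psh) functions.

\subsection{Local potentials}
Choose sections $s_i$ defining $D_i$ and smooth metrics with $|s_i|^2\le e^{-1}$. Set $\Lambda=1+\sum_i\log(-\log|s_i|^2)$. On a unit coordinate polydisc in which $D=\{t_1\cdots t_k=0\}$, let $dV$ be the Euclidean volume form and put
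\[
\rho=-\sum_{i\le k}\log(-\log|t_i|^2)-\sum_{i>k}\log(1-|t_i|^2).
\]
This function is psh, and $\omega_P=dd^c\rho$ is the Poincar\'e metric on the complement of $D$. The estimates below are understood on relatively compact subsets of the polydisc.

\begin{Lemma}\label{lem:pot}
We have $\Omega\le C\omega_P$. There are numbers $\lambda_i\le1$ and a psh function $\phi$ on the polydisc such that $dd^c\phi$ is the extension of $\Omega$ by zero, and
\begin{equation}\label{eq:vol}
\Omega^N=e^{(N+1)\phi}\prod_{i\le k}|t_i|^{-2\lambda_i}\,dV,\qquad \phi=O(\Lambda).
\end{equation}
\end{Lemma}
\begin{proof}
By the Ahlfors--Schwarz lemma, the norm defined by $\Omega$ is at most a constant times the Kobayashi norm of the punctured polydisc. The latter is the maximum of the hyperbolic norms of the factors. Hence $\Omega\le C\omega_P$.

In particular $\Omega$ has locally finite mass. By the Skoda--El Mir theorem its extension by zero is closed, so it equals $dd^c\phi_0$ for a psh function $\phi_0$. The current $dd^c(C\rho-\phi_0)$ is positive as well. Thus both $\phi_0$ and $C\rho-\phi_0$ are locally bounded above, and $\phi_0=O(\Lambda)$.

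By the Einstein equation, $w=\log(\Omega^N/dV)-(N+1)\phi_0$ is pluriharmonic outside $D$. It satisfies $w\le-\sum_{i\le k}\log|t_i|^2+O(\Lambda)$. So for every $\delta>0$ the function $w+(1+\delta)\sum_{i\le k}\log|t_i|^2$ extends to a psh function. Its $dd^c$ is supported on $D$, hence is a nonnegative combination of the currents $[t_i=0]$. It follows that $dd^cw=-\sum\lambda_i[t_i=0]$ with $\lambda_i\le1$. Then $w+\sum\lambda_i\log|t_i|^2$ is pluriharmonic on the polydisc, and we take $\phi=\phi_0+\frac1{N+1}(w+\sum\lambda_i\log|t_i|^2)$.
\end{proof}

Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The functions $\chi_j=\chi(\Lambda-j)$ have compact support in $U$ and tend to $1$.

\begin{Lemma}\label{lem:stokes}
Let $u=O(\Lambda)$ be a smooth function on $U$. Let $\Psi$ be a smooth closed $(N-1,N-1)$-form on $U$ which is bounded for the local Poincar\'e metrics. Then $\int_U\chi_j\,dd^cu\wedge\Psi\to0$.
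\end{Lemma}
\begin{proof}
The integral equals $\int_Uu\,dd^c\chi_j\wedge\Psi$. The forms $d\Lambda$ and $dd^c\Lambda$ are bounded for $\omega_P$, so $dd^c\chi_j$ is bounded uniformly in $j$. It is supported in $\{\Lambda\ge j\}$. Since $\Lambda\,\omega_P^N$ is integrable near $D$, the integral tends to $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:KE}}
By \eqref{eq:vol}, $\lambda_i$ is determined by the order of growth of $\Omega^N$ along $D_i$, so it does not depend on the chart. Put $\Delta=\sum\lambda_iD_i$. Applying $-dd^c\log$ to \eqref{eq:vol} gives the equation for $\Ric(\Omega)$.

Formula \eqref{eq:vol} also shows that the functions $(N+1)\phi$ are the local weights of a singular metric on $K_X+\Delta$. Therefore $\Omega=\alpha+dd^cu$, where $\alpha$ is a smooth form on $X$ in the class $(K_X+\Delta)/(N+1)$ and $u=O(\Lambda)$. Decompose each $\Omega_i$ in this way. All the forms involved are bounded for $\omega_P$. By Lemma~\ref{lem:stokes} and dominated convergence, we may replace the $\Omega_i$ by the $\alpha_i$ one at a time in the integral \eqref{eq:mixed}. This proves \eqref{eq:mixed}.

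The potentials $\phi$ have zero Lelong numbers, so $K_X+\Delta$ is nef by Demailly's regularization theorem \cite{Dem92}. It is big because its top self-intersection is positive.

Finally, let $\Omega'$ be another metric with the same $\Delta$. Then $u=\phi'-\phi=O(\Lambda)$ is a global function on $U$, with $\Omega'=\Omega+dd^cu$ and $(\Omega')^N=e^{(N+1)u}\Omega^N$. Put $\Psi=\sum_{i=0}^{N-1}\Omega^i\wedge(\Omega')^{N-1-i}$ and $g(u)=\sqrt{1+u^2}$. Since $g$ is convex,
\[
dd^cg(u)\wedge\Psi\ \ge\ g'(u)\bigl(e^{(N+1)u}-1\bigr)\Omega^N\ \ge\ 0 .
\]
By Lemma~\ref{lem:stokes} and Fatou's lemma the middle term vanishes, so $u=0$.\qed

\section{The developing map near the arrangement}\label{sec:local}
We now fix $(M,\A)$, real weights $\ka_H$, and a complex hyperbolic metric $\Omega$ on the complement $U$. We set
\[
\xi=\frac1{N+1}\Bigl(K_M+\sum_H\ka_HH\Bigr)\in H^2(M,\R).
\]

\subsection{Logarithmic metrics}
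Equip $\C^{N+1}$ with the form $\langle Z,Z\rangle=|Z_0|^2-|Z_1|^2-\dots-|Z_N|^2$. The metric has a multivalued, locally biholomorphic developing map to the ball $\{\langle Z,Z\rangle>0\}\subset\PP^N$. Let $B$ be a coordinate ball with coordinates $z$, and let $h_H$ be equations of the hypersurfaces on $B$. On $B\cap U$, we lift the developing map to a multivalued map $Z$ into $\C^{N+1}$, normalized by
\begin{equation}\label{eq:wr}
\det(Z,\partial_1Z,\dots,\partial_NZ)=\prod_Hh_H^{-\ka_H}.
\end{equation}
This is possible because multiplying $Z$ by a function $f$ multiplies the determinant by $f^{N+1}$. The determinations of $Z$ differ by elements of $\mathrm U(1,N)$. Hence $\varphi=-\log\langle Z,Z\rangle$ is single-valued, and the expression of the volume form of the ball gives
\begin{equation}\label{eq:phi}
\Omega=dd^c\varphi,\qquad \Omega^N=c_N\,e^{(N+1)\varphi}\prod_H|h_H|^{-2\ka_H}\,dV ,
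\end{equation}
with a constant $c_N>0$.

The map $\hat Z(y,z)=yZ(z)$ is locally biholomorphic on $\C^*\times(B\cap U)$. Let $\nabla$ be the pullback by $\hat Z$ of the standard connection of $\C^{N+1}$. It is a single-valued holomorphic connection on the tangent bundle, flat and torsion free. Other choices $z'$, $h_H'$ lead to $Z'=fZ$, where
\begin{equation}\label{eq:f}
f^{-(N+1)}=\det\Bigl(\frac{\partial z}{\partial z'}\Bigr)\prod_H\Bigl(\frac{h'_H}{h_H}\Bigr)^{\ka_H}.
\end{equation}
So $f$ is holomorphic and invertible across the hypersurfaces, and the functions $f^{-1}$ are transition functions for the class $\xi$. The two connections correspond under the substitution $y=fy'$. The following definition is therefore independent of the choices. We write $\hat H=\C^*\times H$.

\begin{Definition}\label{def:log}
The metric $\Omega$ is \emph{logarithmic with weights $\ka_H$} if the following holds near every point of $\C^*\times H^\circ$, for every $H\in\A$. Whenever $\theta,\theta'$ are holomorphic vector fields and $\theta$ is tangent to $\hat H$, the field $\nabla_\theta\theta'$ is holomorphic, and it is tangent to $\hat H$ if $\theta'$ is.
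\end{Definition}

Recall the setting of \cite{CHL}. Let $\A$ be an irreducible arrangement of linear hyperplanes with zero intersection in a Hermitian space $V$ of dimension $N+1$. Let $\ka_H>0$, and let $A_H$ be $\ka_H$ times the orthogonal projection with kernel $H$. These data form a \emph{Dunkl system} if $\nabla^\ka=d-\sum A_H\,dh_H/h_H$ is flat. Equivalently, $A_H$ commutes with $A_F:=\sum_{H'\supset F}A_{H'}$ for every intersection $F\subset H$ of codimension two. If $\ka_0\ne1$, the affine structure defined by $\nabla^\ka$ has a developing map $\Phi$ which is homogeneous of degree $1-\ka_0$. In the hyperbolic case of \cite{CHL}, one has $\ka_0>1$ and $[\Phi]$ is the developing map of a complex hyperbolic metric on the complement of $\A$ in $\PP(V)$.

\begin{Lemma}\label{lem:ex}
The metric is logarithmic with weights $\ka_H$ in each of the following cases.
\begin{itemize}
\item[(a)] Near each point of each $H^\circ$ there are coordinates $(t,z_2,\dots,z_N)$, with $H=\{t=0\}$, in which the developing map is, up to $\mathrm{PGL}_{N+1}(\C)$, equal to $[1:\sigma(t):z_2:\dots:z_N]$ with $\sigma'(t)=t^{-\ka_H}$.
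\item[(b)] The metric comes from a Dunkl system with weights $\ka_H$.
\end{itemize}
\end{Lemma}
Case (a) includes the cone singularity $\Omega=-dd^c\log(1-|t|^{2(1-\ka_H)}-\sum_{j\ge2}|z_j|^2)$ for every $\ka_H<1$, and the cusp $\sigma=\log t$.
\begin{proof}
(a) In the coordinates $(y,t,w_j=yz_j)$ we have $\hat Z=(y,y\sigma(t),w)$, up to a constant linear map. The only nonzero covariant derivatives of coordinate fields are
\[
\nabla_{\partial_t}\partial_t=-\ka_H\,\partial_t/t,\qquad \nabla_{\partial_y}\partial_t=\nabla_{\partial_t}\partial_y=\partial_t/y .
\]
The condition follows, since the fields tangent to $\hat H$ are generated by $t\partial_t$, $\partial_y$ and the $\partial_{w_j}$.

(b) The Jacobian of $\Phi$ is a constant multiple of $\prod h_H^{-\ka_H}$. Write the points of $V$ as $x_0(1,z)$. Then $Z=\Phi(1,z)$ satisfies \eqref{eq:wr} up to a constant, and $y=x_0^{1-\ka_0}$ locally identifies $\nabla$ with $\nabla^\ka$. If $\theta$ is tangent to $H$, the endomorphism $\sum_{H'}A_{H'}\theta(h_{H'})/h_{H'}$ is holomorphic near $H^\circ$. Along $H^\circ$, the coefficient of $A_{H'}$ for $H'\ne H$ depends only on $F=H\cap H'$. So this endomorphism is a combination of $A_H$ and of the $A_F$ with $F\subset H$. All of these preserve $H=\ker A_H$.
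\end{proof}

Until the end of Section~\ref{sec:sum}, we assume that $\Omega$ is logarithmic.

\subsection{Residues}
Fix a linear chart $B$ at a point $x$ of $\bigcup H$, with factors $L_1,\dots,L_k$. Let $J$ be the Jacobian matrix of $\hat Z$. Then $\nabla=d-\omega$ with $\omega=-J^{-1}dJ$. Since $\nabla$ is torsion free, $\omega(v)w=\omega(w)v$. By \eqref{eq:wr},
\begin{equation}\label{eq:tr}
\operatorname{tr}\omega=\sum_H\ka_H\frac{dh_H}{h_H}-N\frac{dy}y .
\end{equation}
Suppose that a holomorphic field $\theta$ on an open subset of $\C^*\times B$ is tangent to all the $\hat H$ meeting that subset. Then $\omega(\theta)$ is holomorphic outside codimension two, hence everywhere on the subset. Along $\hat H$ it preserves the hyperplane $\C\oplus H$. This applies to the Euler fields $\epsilon_0,\dots,\epsilon_k$ of the summands in \eqref{eq:split}, and to their sum $\epsilon=\sum z_j\partial_j$.

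\begin{Lemma}\label{lem:res}
Let $A$ be the value of $\omega(\epsilon)$ at $(y,z)=(1,0)$. Then $A$ vanishes on $\C\partial_y\oplus W_0$, and $h_H\circ A=\ka_{L_i}h_H$ whenever $H\supset L_i$.
\end{Lemma}
\begin{proof}
Let $A_i$ be the value of $\omega(\epsilon_i)$ at $(1,0)$. For constant $w\in W_0$ the matrix $\omega(w)$ is holomorphic, so $A_0=0$.

Let $i\ge1$ and let $w\in\C\partial_y\oplus L_i$ be constant. Near $\C^*\times L_i^\circ$ the matrix $\omega(w)$ is holomorphic, so $\omega(\epsilon_i)w=\omega(w)\epsilon_i$ vanishes on $\C^*\times L_i^\circ$. By continuity $A_i$ vanishes on $\C\partial_y\oplus L_i$.

For every $H$ through $x$ we have $h_H\circ A_i=c_Hh_H$ for some $c_H\in\C$. If $H\not\supset L_i$, evaluating on $L_i$ gives $c_H=0$. The forms $h_H$ with $H\supset L_i$ define an irreducible arrangement, and distinct eigenspaces are in direct sum. So these forms share one eigenvalue $c$. Hence $\operatorname{tr}A_i=r_{L_i}c$. By \eqref{eq:tr} this trace is $\sum_{H\supset L_i}\ka_H$, so $c=\ka_{L_i}$. Summing over $i$ proves the lemma.
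\end{proof}

\begin{Lemma}\label{lem:ray}
Let $v\in\C^N$ lie on none of the hyperplanes, and let $b=\max_i(\ka_{L_i}-1)_+$. Then
\[
\varphi(tv)=b\log t^2+o(|\log t|)\qquad\text{as }t\to0^+ .
\]
\end{Lemma}
\begin{proof}
By the Schwarz lemma on a punctured disc, the segment from $tv$ to a fixed point $t_0v$ has length $O(\log|\log t|)$ for $\Omega$. So the distance from $[Z(tv)]$ to the center of the ball is $O(\log|\log t|)$, and
\[
\varphi(tv)=-\log\|Z(tv)\|^2+O(\log|\log t|),
\]
where $\|\cdot\|$ is the Euclidean norm. It remains to estimate this norm.

Put $J(t)=J(1,tv)$, so that $Z(tv)=J(t)\partial_y$ and $\frac d{dt}Z(tv)=J(t)v$. The rows of $J(t)$ form a basis of solutions of
\begin{equation}\label{eq:fuchs}
t\,u'(t)=-u(t)\,A(t),\qquad A(t)=\omega(\epsilon)(1,tv).
\end{equation}
Here $A(t)$ is holomorphic at $0$. By Lemma~\ref{lem:res}, the eigenvalues of $A(0)=A$ are $0$ and the $\ka_{L_i}$, and they are all at most $1+b$. We use two standard facts on Fuchsian systems \cite[Chapter 4]{CL}. First, every solution is $O(t^{-1-b-\delta})$ for all $\delta>0$. Second, let $\ell$ be a row vector in the generalized eigenspace of $A$ for the eigenvalue $a$. The Frobenius method gives a convergent solution $\ell\,t^{-A}+\sum_{j\ge1}t^{j-a}p_j(\log t)$, where the $p_j$ are polynomials of bounded degree. This solution equals $\nu\circ J(t)$ for a constant linear form $\nu$.

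The first fact gives, by integration, $\|Z(tv)\|=O(t^{-b-\delta})$ for all $\delta>0$. For the lower bound, suppose first that $b>0$. Take $\ell=h_H$ with $H\supset L_i$ and $\ka_{L_i}=1+b$. Then $\frac d{dt}\nu(Z(tv))=t^{-1-b}(h_H(v)+o(1))$, so $\|Z(tv)\|\ge c\,t^{-b}$ for small $t$, with $c>0$. Suppose now that $b=0$. Since $A\partial_y=0$, there is an $\ell$ in the generalized eigenspace for $0$ with $\ell(\partial_y)=1$. Then $\nu(Z(tv))\to1$, and the same lower bound holds.
\end{proof}

\subsection{The class of the metric}
Apply Theorem~\ref{th:KE} on the wonderful model $X$. We obtain $\Delta=\sum\lambda_LE_L$ and the class $\{\Omega\}=(K_X+\Delta)/(N+1)$. Call $L\in\G$ \emph{heavy} if $\ka_L>1$.

\begin{Proposition}\label{prop:class}
The coefficients $\lambda_L$ are given by \eqref{eq:lambda}, and
\begin{equation}\label{eq:class}
\{\Omega\}=\pi^*\xi-\sum_{L\in\G}(\ka_L-1)_+E_L .
\end{equation}
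Moreover:
\begin{itemize}
\item[(a)] if $L,L'$ are heavy and $E_L\cap E_{L'}\ne\emptyset$, then one of $L,L'$ contains the other;
\item[(b)] an irreducible flat contained in a heavy flat is heavy.
\end{itemize}
\end{Proposition}
\begin{proof}
Define $b_L$ by $(N+1)b_L=r_L\ka_L-(r_L-1)-\lambda_L$. By (W1) and (W2), $\{\Omega\}=\pi^*\xi-\sum b_LE_L$. Comparing \eqref{eq:vol} with \eqref{eq:phi}, we get locally on $X$
\begin{equation}\label{eq:comp}
\varphi\circ\pi=\phi+\sum_Lb_L\log|t_L|^2+O(1),
\end{equation}
where $t_L$ is a local equation of $E_L$. Recall that $\phi$ is locally bounded above and is $O(\Lambda)$.

Take $x$ and $v$ as in Lemma~\ref{lem:ray}. Lift the disc $t\mapsto tv$ to $X$, and let $m_L$ be its intersection multiplicity with $E_L$ at $t=0$. By (W1), $\sum_{L'\subset L}m_{L'}$ equals $1$ if $x\in L$ and $0$ otherwise. Each irreducible flat through $x$ contains exactly one factor. So the solution of this triangular system is $m_L=1$ for the factors at $x$, and $m_L=0$ for all other $L$. Thus \eqref{eq:comp} gives, for complex $t\to0$,
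\begin{equation}\label{eq:line}
\varphi(tv)=\Bigl(\sum_ib_{L_i}\Bigr)\log|t|^2+o\bigl(\bigl|\log|t|\bigr|\bigr).
\end{equation}
Comparing with Lemma~\ref{lem:ray}, we find
\[
\sum_{i=1}^kb_{L_i}=\max_{1\le i\le k}(\ka_{L_i}-1)_+ .
\]
For $x\in L^\circ$ this says that $b_L=(\ka_L-1)_+$, which proves \eqref{eq:lambda} and \eqref{eq:class}. For general $x$ it then says that at most one factor at $x$ is heavy. Together with (W3), this proves (a).

Since all the $b_L$ are nonnegative, \eqref{eq:comp} shows that $\varphi$ is locally bounded above on $B$, so it extends to a psh function. The Lelong number of a psh function at a point equals that of its restriction to almost every line through the point. By \eqref{eq:line}, the Lelong number of $dd^c\varphi$ is therefore $b_L$ at every point of $L^\circ$. Lelong numbers are upper semicontinuous, so $L'\subset L$ implies $b_{L'}\ge b_L$. This proves (b).
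\end{proof}

\section{Intersection of boundary divisors}\label{sec:sum}
\subsection{Relations on the hypersurfaces}
For $H\in\A$, let $\G_H$ be the set of irreducible flats of codimension two contained in $H$. Consider the $\R$-divisor $R_H=\sum_{F\in\G_H}(\ka_F-\ka_H)F$ on $H$.

\begin{Proposition}\label{prop:rel}\hfill
\begin{itemize}
\item[(a)] For every irreducible flat $L\subset H$, we have $\sum_{F\in\G_H,\,F\supset L}(\ka_F-\ka_H)=\ka_L-\ka_H$.
\item[(b)] The class of $R_H$ in $H^2(H,\R)$ is $\bigl(\xi+(1-\ka_H)H\bigr)|_H$.
\end{itemize}
\end{Proposition}
\begin{proof}
Take a linear chart $B$ at a point of $H$, and write $h=h_H$. Let $\theta$ be a local vector field tangent to $\hat H$. By Definition~\ref{def:log}, along $\C^*\times H^\circ$ the form $\nabla_\theta dh=h\circ\omega(\theta)$ is a multiple of $dh$. The multiplier is linear in $\theta$ over holomorphic functions, and the construction is invariant under scaling of $y$. For $\theta=h\,\partial/\partial h$ the multiplier is $\ka_H$, by Lemma~\ref{lem:res} at the points of $H^\circ$. For $\theta=y\partial_y$ it is $-1$, because $\nabla_{y\partial_y}\partial_j=\partial_j$ and $\nabla_{y\partial_y}\partial_y=0$. Hence there is a holomorphic $1$-form $\beta$ on $H^\circ\cap B$ such that, along $\C^*\times H^\circ$,
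\begin{equation}\label{eq:beta}
\nabla_\theta dh=\Bigl(\beta-\frac{dy}y+\ka_H\frac{dh}h\Bigr)(\theta)\,dh .
\end{equation}
In a second chart we have $h'=gh$ with $g$ invertible, and $y=fy'$. Along $\hat H$, $dh'=g\,dh$ and $\nabla_\theta dh'=\theta(g)\,dh+g\nabla_\theta dh$. Substituting in \eqref{eq:beta} gives
\begin{equation}\label{eq:trans}
\beta'-\beta=(1-\ka_H)\frac{dg}g-\frac{df}f .
\end{equation}
In particular the polar part of $\beta$ does not depend on the chart.

Let $F\subset H$ be any flat of codimension two. Take a linear chart at a point of $F^\circ$ in which $h=z_1$ and $F=\{z_1=z_2=0\}$. The matrices $\omega(\epsilon)$ and $\omega(\partial_j)$, $j\ge3$, are holomorphic. So $\beta$ has at most a logarithmic pole along $F$. By \eqref{eq:beta} with $\theta=\epsilon$ and Lemma~\ref{lem:res}, the residue is $\ka_F-\ka_H$ if $F$ is irreducible. If $F$ is reducible, then $H$ is itself a factor and the residue is $0$. By Hartogs' theorem we conclude that, in any linear chart,
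\begin{equation}\label{eq:gamma}
\beta=\sum_{F\in\G_H}(\ka_F-\ka_H)\frac{d\ell_F}{\ell_F}+\gamma ,
\end{equation}
where $\gamma$ is holomorphic on $H\cap B$. Here $\ell_F$ is a linear equation of $F$ in $H$ if $F$ meets $B$, and $\ell_F=1$ otherwise.

For (a), center the chart at a point of $L^\circ$, evaluate \eqref{eq:gamma} on $\epsilon$, and let $z\to0$. The left side tends to $\ka_L-\ka_H$, by \eqref{eq:beta} and Lemma~\ref{lem:res}. The right side tends to the sum in (a).

For (b), combine \eqref{eq:f}, \eqref{eq:trans} and \eqref{eq:gamma}. They show that the differences $\gamma'-\gamma$ are the logarithmic derivatives of the transition functions of $(\xi+(1-\ka_H)H)|_H-R_H$. So the image of this class in $H^1(H,\Omega^1_H)$ is zero. As $H$ is projective, the class itself is zero.
\end{proof}

\subsection{Relations on the divisors $E_L$}
For $L\in\G$, choose $H\in\A$ containing $L$ and set
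\[
\psi_L=\pi^*H-\sum_{L'\subsetneq L}E_{L'} .
\]
By Lemma~\ref{lem:normal}, the class $\psi_L|_{E_L}$ does not depend on $H$.

\begin{Proposition}\label{prop:EL}
In $H^2(E_L,\R)$ we have
\[
\Bigl(\pi^*\xi-\sum_{L'\subsetneq L}(\ka_{L'}-1)E_{L'}\Bigr)\Big|_{E_L}=(\ka_L-1)\,\psi_L|_{E_L}.
\]
\end{Proposition}
\begin{proof}
We restrict Proposition~\ref{prop:rel}(b) to $L$. If $F\in\G_H$ contains $L$, then near $L$ it is cut out on $H$ by another hypersurface $H'\supset L$. So $\Oc_H(F)|_L\simeq\Oc(H')|_L\simeq\Oc(H)|_L$. By Proposition~\ref{prop:rel}(a), these flats contribute $(\ka_L-\ka_H)H|_L$ in total. Hence
\[
\bigl(\xi+(1-\ka_L)H\bigr)|_L=\sum_{F\in\G_H,\ F\not\supset L}(\ka_F-\ka_H)\,(F\cap L).
\]
Each $F\cap L$ in this sum is a smooth divisor of $L$, possibly empty. Its components are irreducible flats: their conormal spaces are spanned by the irreducible families $\{H'\supset F\}$ and $\{H'\supset L\}$, which have the member $H$ in common. By (W1), the pullback of $F\cap L$ to $E_L$ is $\sum_{L'\subset F\cap L}E_{L'}|_{E_L}$. In the pullback of the right side, the coefficient of $E_{L'}$ for $L'\subsetneq L$ is therefore
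\[
\sum_{F\in\G_H,\ F\supset L',\ F\not\supset L}(\ka_F-\ka_H)=\ka_{L'}-\ka_L ,
\]
again by Proposition~\ref{prop:rel}(a). Thus $\pi^*\xi=(\ka_L-1)\pi^*H+\sum_{L'\subsetneq L}(\ka_{L'}-\ka_L)E_{L'}$ on $E_L$, which is the assertion.
\end{proof}

For $1\le p\le N$, define
\[
e_L^{(p)}=\pi_*\bigl(\psi_L^p-(\psi_L-E_L)^p\bigr)\in H^{2p}(M,\R).
\]
For any class $\zeta\in H^2(X,\R)$ and $b\in\R$, the difference $\zeta^p-(\zeta-bE_L)^p$ is $E_L$ times a polynomial in $\zeta$ and $E_L$. So it depends on $\zeta$ only through $\zeta|_{E_L}$. Thus $e_L^{(p)}$ does not depend on $H$, and
\begin{equation}\label{eq:step}
\zeta|_{E_L}=b\,\psi_L|_{E_L}\quad\Longrightarrow\quad\pi_*\bigl(\zeta^p-(\zeta-bE_L)^p\bigr)=b^p\,e_L^{(p)} .
\end{equation}

\begin{Lemma}\label{lem:mob}
Let $L\in\G$ and $H\supset L$. The sum $\sum_{L'\subset L}e_{L'}^{(p)}$ equals $H^{p-r_L}\cdot L$ if $p\ge r_L$, and vanishes otherwise. In particular $e_L^{(N)}$ has degree $e_L$.
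\end{Lemma}
\begin{proof}
List the irreducible flats contained in $L$ as $F_1,\dots,F_m$, by nondecreasing dimension. They all lie in $H$, so no two of them are factors at the same point. By (W3), if $i<j$ and $E_{F_i}$ meets $E_{F_j}$, then $F_i\subset F_j$. Therefore the classes $\zeta_j=\pi^*H-\sum_{i\le j}E_{F_i}$ satisfy $\zeta_{j-1}=\psi_{F_j}$ on $E_{F_j}$. Summing \eqref{eq:step} with $b=1$ gives
\[
\sum_{L'\subset L}e^{(p)}_{L'}=\pi_*(\zeta_0^p-\zeta_m^p).
\]
By (W1), $\pi$ factors through the blow-up $q$ of $M$ along $L$, and $\zeta_m$ is the pullback of $q^*H-E$, where $E$ is the exceptional divisor of $q$. So the right side equals
\[
q_*\Bigl(E\cdot\sum_{i=0}^{p-1}(q^*H-E)^i\,(q^*H)^{p-1-i}\Bigr).
\]
By Lemma~\ref{lem:normal}, $E\simeq L\times\PP^{r_L-1}$, and $q^*H-E$ restricts to the hyperplane class of the second factor. Only the term $i=r_L-1$ has a nonzero image, namely $H^{p-r_L}\cdot L$. The last assertion follows from \eqref{eq:eL}.
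\end{proof}

\subsection{Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:PN}}
Formula \eqref{eq:lambda} is part of Proposition~\ref{prop:class}. List the heavy flats as $F_1,\dots,F_m$, by nondecreasing dimension, and put
\[
\zeta_j=\pi^*\xi-\sum_{i\le j}(\ka_{F_i}-1)E_{F_i}.
\]
Then $\zeta_0=\pi^*\xi$, and $\zeta_m=\{\Omega\}$ by \eqref{eq:class}. By Proposition~\ref{prop:class}(b), every irreducible flat strictly contained in $F_j$ is among $F_1,\dots,F_{j-1}$. By Proposition~\ref{prop:class}(a), the other flats among $F_1,\dots,F_{j-1}$ have divisors disjoint from $E_{F_j}$. So Proposition~\ref{prop:EL} gives $\zeta_{j-1}=(\ka_{F_j}-1)\psi_{F_j}$ on $E_{F_j}$. By \eqref{eq:step},
\[
\pi_*(\zeta_{j-1}^p-\zeta_j^p)=(\ka_{F_j}-1)^p\,e^{(p)}_{F_j}.
\]
Sum over $j$ and apply \eqref{eq:mixed}. For every smooth closed $(N-p,N-p)$-form $\eta$ on $M$, we obtain
\begin{equation}\label{eq:powers}
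\int_U\Omega^p\wedge\eta=\Bigl(\xi^p-\sum_{L\in\G}(\ka_L-1)_+^p\,e_L^{(p)}\Bigr)\cdot\{\eta\}.
\end{equation}
The case $p=N$ is \eqref{eq:main}.

For hyperplanes in $\PP^N$, the class $\xi$ is $\ka_0-1$ times the hyperplane class. Since $\{\Omega\}$ is big, \eqref{eq:class} shows that $\ka_0>1$. The right side of \eqref{eq:eL} is $1$, so $e_L=-\mathbf m(0,L)$. This proves the corollary.\qed

\section{Comparison with earlier formulas, and a counterexample}\label{sec:comp}
\subsection{The formula of Koziarz and Nguyen}
Sending the $n$-th point to infinity identifies $\Mod_{0,n}$ with the complement of the hyperplanes $H_{ij}=\{x_i=x_j\}$ in $\PP(\C^{n-1}/\C(1,\dots,1))$. The metric $\Omega_\mu$ comes from the Lauricella system, which is a Dunkl system with $\ka_{H_{ij}}=\mu_i+\mu_j$ \cite{CHL}.

The irreducible flats are the $L_I=\{x_i=x_j\text{ for }i,j\in I\}$, where $I\subsetneq\{1,\dots,n-1\}$ and $|I|\ge2$. We have $r_{L_I}=|I|-1$ and $\ka_{L_I}=\mu_I:=\sum_{i\in I}\mu_i$. The wonderful model is $\overline\Mod_{0,n}$, and $E_{L_I}$ is the boundary divisor of the partition $I\sqcup I^c$ of $\{1,\dots,n\}$ \cite{DCP}. Formula \eqref{eq:lambda} becomes
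\[
\lambda_{L_I}=\begin{cases}1+(|I|-1)(\mu_I-1)&\text{if }\mu_I\le1,\\ 1+(|I^c|-1)(\mu_{I^c}-1)&\text{if }\mu_I\ge1.\end{cases}
\]
These are the coefficients of the divisor $D_\mu$ of \cite{KN}. So we recover their volume formula, without a limiting argument when some $\mu_I$ equals $1$, and \eqref{eq:mixed} extends it to mixed volumes of metrics with different weights. Corollary~\ref{cor:PN} evaluates it as
\[
\int_{\Mod_{0,n}}\Omega_\mu^{n-3}=\sum_{I\subset\{1,\dots,n-1\}}(-1)^{n-1-|I|}(\mu_I-1)_+^{n-3}.
\]
This particular sum is not new. Up to normalization it is the known symplectic volume of a polygon space \cite{Man}, and the link between such volumes and $\Omega_\mu$ is discussed in \cite{Tam}.

\subsection{Local linearity is needed}\label{sec:sharp}
Consider the $15$ mirrors of the icosahedral group in $\PP^2$, each with weight $1/2$. They are the lines $\ell_{ij}$ joining six points $p_1,\dots,p_6$. In a suitable affine chart, $p_1,\dots,p_5$ are the vertices of a regular pentagon with center $p_6$. Let $S$ be the blow-up of these points, with exceptional curves $E_i$. By \cite{BHH,CHL}, $S$ is an orbifold ball quotient with cone angle $\pi$ along the $\ell_{ij}$ and $\pi/2$ along the $E_i$. The only heavy flats in $\PP^2$ are the $p_i$, with $\ka_{p_i}=5/4$. So the metric has class $\zeta=\frac32\ell-\frac14\sum E_i$ on $S$, where $\ell$ is the class of a line, and its volume is $\zeta^2=15/8$.

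The strict transform $C$ of the circle through $p_1,\dots,p_5$ is a $(-1)$-curve with $\zeta\cdot C=7/4$. It meets $E_1,\dots,E_5$ and $\ell_{16},\dots,\ell_{56}$ transversally at ten distinct points, and it misses the other eleven curves. Contract $C$ to a point $q$. We obtain a smooth surface with $21$ smooth, pairwise transversal curves, and a complex hyperbolic metric of volume $15/8$ with cone singularities along them. On this surface
\[
\xi^2=\frac{15}8+\Bigl(\frac74\Bigr)^2,\qquad \ka_q=\frac12\Bigl(5\cdot\frac12+5\cdot\frac34\Bigr)=\frac{25}8,
\]
and $q$ is the only heavy flat. Formula \eqref{eq:main} would subtract $(17/8)^2$ from $\xi^2$ instead of $(7/4)^2$, so it fails.

\appendix
\section{Computation of the volume of some ball quotients}
\subsection*{An abelian surface}
Let $E$ be the elliptic curve with an automorphism of order $6$. The surface $E\times E$ contains four elliptic curves which meet pairwise only at the origin, transversally. Hirzebruch \cite{Hir} showed that the complement of their strict transforms in the blow-up of the origin is a ball quotient. Here $\ka_H=1$ for each curve, and $\ka_L=2$ for the origin. Formula \eqref{eq:main} gives $12/9-1=1/3$. This agrees with the Euler characteristic $1$ of the quotient, since $\chi=(-1)^N(N+1)\int\Omega^N$ for ball quotients of finite volume.

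\subsection*{Reflection arrangements}
Let $G$ be an irreducible finite group generated by complex reflections of order two, acting on $\C^{N+1}$, and give every mirror the weight $1-2/p$. Assume that the resulting Dunkl system is hyperbolic. Assume also that for each heavy flat $L$, the order of the center of its pointwise stabilizer is an integer multiple of $\ka_L-1$. Then $U/\PP G$ is a Zariski open subset of a ball quotient of finite volume (\cite[Theorem 6.2]{CHL}, see also \cite{Der}). Its orbifold Euler characteristic is
\[
\chi^{\rm orb}=\frac{(-1)^N(N+1)}{|\PP G|}\int_U\Omega^N .
\]
For $G_{29}$ and $p=3$, the heavy flats are $20$ points with $\ka_L=4/3$. So $\int\Omega^3=(7/3)^3-20/27=323/27$ and $\chi^{\rm orb}=-323/12960$. This is the non-arithmetic example treated in \cite{Der}.

The next table lists the heavy flats for the exceptional examples of dimension at least four, named by the type of their pointwise stabilizer. The numbers of flats are those of the standard tables \cite[Appendix C]{OT}.
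\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l}
(G,p)&\ka_0-1&\text{type (number, $\ka_L-1$, $e_L$)}\\\hline
(G_{33},3)&2&G(3,3,4)\,(40,\frac12,1)\\
(G_{34},3)&6&G_{33}\,(126,2,1),\ G(3,3,5)\,(672,1,1),\ D_5\,(3402,\frac13,1),\\
&&G(3,3,4)\,(1680,\frac12,-4)\\
(E_6,3)&1&D_5\,(27,\frac13,1)\\
(E_6,4)&2&D_5\,(27,1,1),\ A_5\,(36,\frac12,1),\ D_4\,(45,\frac12,-2),\ A_4\,(216,\frac14,-2)\\
(E_7,3)&2&E_6\,(28,1,1),\ D_6\,(63,\frac23,1),\ A_6\,(288,\frac16,1),\ D_5\,(378,\frac13,-2)\\
(E_8,3)&4&E_7\,(120,2,1),\ D_7\,(1080,1,1),\ A_7\,(8640,\frac13,1),\ E_6\,(1120,1,-2),\\
&&D_6\,(3780,\frac23,-3),\ A_6\,(34560,\frac16,-4),\ D_5\,(7560,\frac13,9)
\end{array}
\]
The values of $e_L$ come from \eqref{eq:eL}. A point has $e_L=1$, and a line containing $k$ irreducible points has $e_L=1-k$. The only planes in the table are those of type $D_5$ for $E_8$. Each of them contains nine irreducible points, four lines of type $E_6$ and three lines of type $D_6$, so $e_L=1-9+8+9=9$. Formula \eqref{eq:main} now gives the following values.
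\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
(G,p)&N&|\PP G|&\int_U\Omega^N&\chi^{\rm orb}\\\hline
(G_{33},3)&4&25920&27/2&1/384\\
(G_{34},3)&5&6531840&3268&-817/272160\\
(E_6,3)&5&51840&8/9&-1/9720\\
(E_6,4)&5&51840&455/64&-91/110592\\
(E_7,3)&6&1451520&63/2&7/46080\\
(E_8,3)&7&348364800&227864/81&-4069/62985600
\end{array}
\]

\end{document}
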